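\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Trm}{\mathsf{Trm}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\DFO}{\mathrm{D.FO}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\AND}{\mathbin{\hat{\wedge}}}
\newcommand{\OR}{\mathbin{\check{\vee}}}
\newcommand{\TO}{\mathbin{\check{\rightarrow}}}
\newcommand{\FROM}{\mathbin{\check{\leftarrow}}}
\newcommand{\COR}{\mathbin{\hat{\succ}}}
\newcommand{\COL}{\mathbin{\hat{\prec}}}
\newcommand{\EQ}{\mathbin{\hat{=}}}
\newcommand{\TOP}{\hat{\top}}
\newcommand{\BOT}{\check{\bot}}
\newcommand{\BUL}[1]{(\widetilde{#1})}
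\newcommand{\DIA}[1]{\langle\hat{#1}\rangle}
\newcommand{\BOX}[1]{[\check{#1}]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\rn}[1]{\textup{\textsf{#1}}}

\title{A short completeness proof for the proper display calculus of first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the display calculus D.FO of Balco, Greco, Kurz, Moshier, Palmigiano and Tzimoulis is complete for first-order logic with equality. The Lindenbaum algebras of its types merge into one Boolean algebra, whose ultrafilters provide countermodels. The proof needs no normal forms and no simulation of a Hilbert system. Direct proofs of soundness, conservativity, cut elimination and the subformula property are included.

\medskip
\noindent{\em Math.~Subject Class.} 03B10, 03F03, 03F05, 03G05, 03G15.
\end{abstract}

\section{Introduction}

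In a display calculus \cite{Belnap}, a connective is described through its structural counterpart and the adjoints of that counterpart. Wansing \cite{Wansing} extended this method to quantifiers by reading them as modal operators, while keeping side conditions on variables. Balco, Greco, Kurz, Moshier, Palmigiano and Tzimoulis \cite{FOPD} replaced these conditions with types, which, as in Lawvere's work \cite{Lawvere}, record the variables available to a formula. In their calculus $\DFO$, every substitution is a connective, and so is the operation $(x)$ of adding a dummy variable $x$. The quantifiers $\dia{x}$ and $[x]$ are the adjoints of $(x)$:
\[
\DIA{x}X\vdash Y\ \Leftrightarrow\ X\vdash\BUL{x}Y,
\qquad\qquad
\BUL{x}X\vdash Y\ \Leftrightarrow\ X\vdash\BOX{x}Y.
\]

A first-order formula then has infinitely many typed counterparts. The completeness theorem \cite[Theorem 13]{FOPD} states that \emph{every} counterpart of a first-order theorem is derivable. Its proof is the longest in \cite{FOPD} and, as is usual for proper display calculi (cf.~\cite{CGPT}), it is syntactic. One normalization pushes substitutions into the atoms, and a second moves the dummy variables to canonical positions. Each is justified by a double induction, with derivations in both directions for each connective. The axioms of a Hilbert system are then derived one at a time.

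We show that both normalizations and the Hilbert system can be bypassed. The rules which move $(x)$ past a dummy variable, a quantifier and a substitution are just what is needed to merge the Lindenbaum algebras of all types into a single algebra on which quantifiers and substitutions act. In this algebra $(x)$ is the identity, so there are no dummy variables to move. Nor do substitutions have to be eliminated: an assignment in a term model is itself given by a substitution, and absorbs them by composition.

Once the algebra is in place, we follow Rasiowa and Sikorski \cite{RS}: quantifiers are suprema, and an ultrafilter preserving these suprema gives a term model (cf.~Henkin \cite{Henkin}). Abstract completeness theorems of this kind are known for polyadic algebras \cite{Halmos} and for Luo's quantifier theories \cite{Luo}. Abbadini and Guffanti \cite{AG} prove one for Boolean doctrines, using directed colimits to add constants. We assume none of these results. Our contribution is to show how directly the method applies to the rules of $\DFO$.

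Section \ref{sec:prel} fixes notation. Sections \ref{sec:lang} and \ref{sec:calc} recall the language and the calculus. Section \ref{sec:prop} establishes the properties of $\DFO$; the whole completeness proof is in Section \ref{ssec:compl}, which is independent of the other subsections. Section \ref{sec:concl} compares the two proofs.

\section{Preliminaries on first-order logic}\label{sec:prel}

\paragraph{Language.} We fix a signature of any cardinality and a countably infinite set $\Var$ of variables, and write $\Trm$ for the set of terms. The \emph{atoms} $P,Q$ are the expressions $R(t_1,\dots,t_n)$ and $s=t$. The set $\LL$ of formulas is generated from the atoms by $\top,\bot,\wedge,\vee,\to,\forall,\exists$. Sets of free variables are denoted by $\FV(\cdot)$.

\paragraph{Substitution.} A substitution maps a set of variables into $\Trm$. We use $\alpha,\beta$ for substitutions with finite domain, $\nu,\mu$ for those with domain $\Var$, and $\iota$ for the identity on $\Var$. The set $\FV(\alpha)$ consists of the variables occurring in the values of $\alpha$. We write $\alpha t$ and $\alpha\varphi$ for the result of simultaneous capture-avoiding substitution, and $\alpha\beta$ for $x\mapsto\alpha(\beta x)$. The substitution $\alpha^{t/y}$ sends $y$ to $t$ and otherwise agrees with $\alpha$. The same notation applies to $\nu$ and $\mu$.

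\paragraph{Models.} Domains are nonempty and $=$ denotes identity. A formula is \emph{valid} if it holds in every model $M$ under every assignment $g$. We use the substitution lemma \cite[Section III.8]{EFT}: if $h(x)$ is the value of $\alpha x$ under $g$ for each $x\in\FV(\varphi)$, then
\begin{equation}\label{eq:subst}
M,g\models\alpha\varphi\quad\text{iff}\quad M,h\models\varphi.
\end{equation}

\paragraph{Axiomatic system.} As in \cite{FOPD}, $\vdash_\FO$ denotes provability in the Hilbert system of \cite{Enderton}. Its theorems are valid. The converse, G\"odel's completeness theorem, is used only in Section \ref{ssec:cons}.

\section{The multi-type language}\label{sec:lang}

A \emph{type} is a finite set of variables. To treat dummy variables and substitutions together, we write $\star\colon F\to G$ in either of two cases:
\begin{itemize}
\item $\star$ is a variable $x\notin F$, and $G=F\cup\{x\}$;
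\item $\star$ is a substitution $\alpha$ with domain $F$, and $G=\FV(\alpha)$.
\end{itemize}

\begin{definition}
The sets $\LL_F$ of formulas of type $F$ are generated as follows. An atom $P$ has type $\FV(P)$. Each $\LL_F$ contains its own $\top$ and $\bot$, and is closed under $\wedge,\vee,\to$. If $A\in\LL_F$ and $\star\colon F\to G$, then $(\star)A\in\LL_G$. If $A\in\LL_{F\cup\{y\}}$ and $y\notin F$, then $\dia{y}A,[y]A\in\LL_F$.\footnote{The grammar in \cite{FOPD} also lists co-implication, which is an operational connective only of the extension $\DFO^*$. It can be read as $(A\to\bot)\wedge B$. Adding it with its usual two introduction rules would not affect the proof, since its display postulate makes it the Boolean operation $\neg a\wedge b$.}

The translation $(\cdot)^\tau$ into $\LL$ fixes atoms, commutes with the propositional connectives, and satisfies
\[
((x)A)^\tau=A^\tau,\quad ((\alpha)A)^\tau=\alpha A^\tau,\quad
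(\dia{y}A)^\tau=\exists yA^\tau,\quad ([y]A)^\tau=\forall yA^\tau.
\]
\end{definition}

Note that $\FV(A^\tau)\subseteq F$ whenever $A\in\LL_F$.

\section{The multi-type calculus}\label{sec:calc}

This section restates \cite[Definition 12]{FOPD} in compact notation.\footnote{We correct three evident misprints: the conclusion of the left rule for $[x]$, the dummy variable in the right-hand version of \rn{sc}, and a connective in the rule distributing $\BUL{x}$ over $\FROM$.} Precedent structures $X$ and succedent structures $Y$ are given by
\begin{align*}
X&::=A\mid\hat P\mid\TOP\mid X\AND X\mid Y\COR X\mid X\COL Y\mid\BUL{\star}X\mid\DIA{\star}X,\\
Y&::=A\mid\BOT\mid Y\OR Y\mid X\TO Y\mid Y\FROM X\mid\BUL{\star}Y\mid\BOX{\star}Y.
\end{align*}
Here $\hat P$ is a structural constant of type $\FV(P)$, written $s\EQ t$ for an equation. Binary connectives stay within one type. If $\star\colon F\to G$, then $\BUL{\star}$ takes type $F$ to type $G$, while $\DIA{\star}$ and $\BOX{\star}$ take $G$ to $F$. The two sides of a sequent $X\vdash Y$ have the same type.

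The letter $Z$ ranges over structures of either sort. If $Z$ has type $F\subseteq G$, then $Z^G$ stands for $\BUL{z_1}\cdots\BUL{z_k}Z$, where $z_1,\dots,z_k$ lists $G\setminus F$. We write rules with $\Rightarrow$ or as fractions, and invertible rules with $\Leftrightarrow$. Finally, $Z\equiv Z'$ is the invertible rule that replaces $Z$ by $Z'$ as an entire side of a sequent.

\begin{definition}\label{def:calc}
The calculus $\DFO$ consists of all well-typed instances of the following rules.
\begin{enumerate}
\item Identity and Cut:
\[
\rn{Id}\quad\hat P\vdash P\qquad\qquad
\rn{Cut}\quad\frac{X\vdash A\qquad A\vdash Y}{X\vdash Y}
\]
\item Display postulates:
\begin{gather*}
X'\vdash X\TO Y\ \Leftrightarrow\ X\AND X'\vdash Y\ \Leftrightarrow\ X\vdash Y\FROM X'\\
Y\COR X\vdash Y'\ \Leftrightarrow\ X\vdash Y\OR Y'\ \Leftrightarrow\ X\COL Y'\vdash Y\\
\DIA{\star}X\vdash Y\ \Leftrightarrow\ X\vdash\BUL{\star}Y
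\qquad\quad
\BUL{\star}X\vdash Y\ \Leftrightarrow\ X\vdash\BOX{\star}Y
\end{gather*}
\item Lattice rules: exchange, associativity, weakening and contraction for $\AND$ on the left and for $\OR$ on the right, and the unit rules $\TOP\AND X\equiv X$ and $Y\OR\BOT\equiv Y$.
\item Grishin rules:
\begin{gather*}
Y\COR(X\AND X')\vdash Y'\ \Rightarrow\ (Y\COR X)\AND X'\vdash Y'\\
X'\vdash X\TO(Y\OR Y')\ \Rightarrow\ X'\vdash(X\TO Y)\OR Y'
\end{gather*}
\item Translation rules. Let $A^\flat$ be $A$ with its main connective made structural, and let $P^\flat=\hat P$.
\[
\begin{array}{ll}
A^\flat\vdash Y\ \Rightarrow\ A\vdash Y&\text{for $A$ of the form }P,\ \top,\ B\wedge C,\ \dia{y}B,\ (\star)B\\[2pt]
X\vdash A^\flat\ \Rightarrow\ X\vdash A&\text{for $A$ of the form }\bot,\ B\vee C,\ B\to C,\ [y]B,\ (\star)B
\end{array}
\]
\item Tonicity rules:
\begin{gather*}
\TOP\vdash\top\qquad\quad\bot\vdash\BOT\qquad\quad
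\frac{X\vdash A}{\DIA{y}X\vdash\dia{y}A}\qquad\quad
\frac{A\vdash Y}{[y]A\vdash\BOX{y}Y}\\[4pt]
\frac{X\vdash A\quad X'\vdash B}{X\AND X'\vdash A\wedge B}\qquad
\frac{A\vdash Y\quad B\vdash Y'}{A\vee B\vdash Y\OR Y'}\qquad
\frac{X\vdash A\quad B\vdash Y}{A\to B\vdash X\TO Y}
\end{gather*}
\item Rules for $\BUL{\star}$, where $\bullet$ is any binary structural connective:
\[
\begin{array}{ll}
\rn{mon}&X\vdash Y\ \Rightarrow\ \BUL{\star}X\vdash\BUL{\star}Y,\quad\text{invertible if $\star$ is a variable}\\[2pt]
\rn{adj}&\BUL{\star}\DIA{\star}X\vdash Y\ \Rightarrow\ X\vdash Y\\[2pt]
\rn{dist}&\BUL{\star}\TOP\equiv\TOP,\quad\BUL{\star}\BOT\equiv\BOT,\quad
\BUL{\star}(Z\bullet Z')\equiv\BUL{\star}Z\bullet\BUL{\star}Z'
\end{array}
\]
\item Interaction rules. Here $x\neq y$. In \rn{sc} and \rn{sq}, $y\notin\operatorname{dom}\alpha$, $G=\FV(\alpha)\cup\FV(s)$ and $z\notin\operatorname{dom}\alpha\cup\FV(\alpha)$.
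\[
\begin{array}{lll}
\rn{cc}&\BUL{x}\BUL{y}Z\equiv\BUL{y}\BUL{x}Z\\[3pt]
\rn{cq}&\BUL{x}\DIA{y}X\equiv\DIA{y}\BUL{x}X&\BUL{x}\BOX{y}Y\equiv\BOX{y}\BUL{x}Y\\[3pt]
\rn{sc}&\BUL{\alpha^{s/y}}\BUL{y}Z\equiv(\BUL{\alpha}Z)^G\\[3pt]
\rn{ss}&\BUL{\alpha}\BUL{\beta}Z\equiv\BUL{\alpha\beta}Z\\[3pt]
\rn{sq}&\BUL{\alpha}\DIA{y}X\equiv\DIA{z}\BUL{\alpha^{z/y}}X\quad&\BUL{\alpha}\BOX{y}Y\equiv\BOX{z}\BUL{\alpha^{z/y}}Y
\end{array}
\]
\item Rules for atoms and equality. In \rn{at}, $m,n\geq0$ and the atoms $\alpha_1\cdots\alpha_mP$ and $\beta_1\cdots\beta_nQ$ coincide. In \rn{repl}, $y\notin\operatorname{dom}\alpha$ and $G=\FV(\alpha)\cup\FV(s)\cup\FV(t)$.
\[
\begin{array}{ll}
\rn{at}&\BUL{\alpha_1}\cdots\BUL{\alpha_m}\hat P\equiv\BUL{\beta_1}\cdots\BUL{\beta_n}\hat Q\\[3pt]
\rn{refl}&(t\EQ t)\AND X\vdash Y\ \Rightarrow\ X\vdash Y\\[3pt]
\rn{repl}&(s\EQ t)^G\vdash(\BUL{\alpha^{s/y}}Y)^G\ \Rightarrow\ (s\EQ t)^G\vdash(\BUL{\alpha^{t/y}}Y)^G
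\end{array}
\]
\end{enumerate}
We write $\vdash_\DFO A$ if $\TOP\vdash A$ is derivable.
\end{definition}

The display postulates can isolate any substructure of a sequent as an entire side. This is the \emph{display property}.

\section{Properties}\label{sec:prop}

We now prove the five properties of $\DFO$ announced in \cite{FOPD}. Apart from completeness, the arguments are the standard ones, and are included to keep the account self-contained.

\subsection{Soundness}\label{ssec:sound}

Let $M$ be a model with domain $D$. Each $\star\colon F\to G$ gives a map $f_\star\colon D^G\to D^F$, which forgets $x$ if $\star=x$, and evaluates the terms of $\alpha$ if $\star=\alpha$. Interpret formulas and structures of type $F$ as subsets of $D^F$, ignoring accents. Atoms and propositional connectives have their usual meaning, both $Y\COR X$ and $X\COL Y$ denote $X\setminus Y$, and
\[
(\star)S=f_\star^{-1}[S],\qquad\dia{\star}S=f_\star[S],\qquad[\star]S=(f_\star[S^c])^c.
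\]
By induction and \eqref{eq:subst}, $A$ denotes the set of assignments satisfying $A^\tau$. Read $\vdash$ as inclusion.

\begin{prop}\label{prop:sound}
Every derivable sequent is true in every model.\footnote{In \cite{FOPD} the rules are also said to be sound for a wider class of algebraic models. For \rn{repl} this needs a further hypothesis. Take the powerset algebras over two distinct constants $c,d$, and let the valuation make every equation true. For $\alpha=\{y\mapsto d\}$ and $\beta=\{y\mapsto c\}$, the sequent $d\EQ c\vdash\BUL{\alpha}\BOX{\beta}\BOT$ is true, but $d\EQ c\vdash\BUL{\beta}\BOX{\beta}\BOT$ is false. We therefore keep to ordinary models.}
\end{prop}
\begin{proof}
Inverse image is a Boolean homomorphism with left adjoint $\dia{\star}$ and right adjoint $[\star]$. For $\star=x$ it is injective, since $D\neq\varnothing$. Together with Boolean algebra, this accounts for items 1--7 of Definition \ref{def:calc}.

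The two sides of \rn{cc}, \rn{sc} and \rn{ss} are inverse images under the same composite map. In \rn{cq}, either side contains $g$ exactly when forgetting $x$ and adding some value for $y$ puts $g$ in $X$. In \rn{sq}, either side contains $g$ exactly when adding some value for $y$ puts $f_\alpha(g)$ in $X$. For the box versions, read ``every value''. The two sides of \rn{at} denote the same atom, and \rn{refl} is clear. Finally, \rn{repl} is sound because $f_{\alpha^{s/y}}$ and $f_{\alpha^{t/y}}$ agree wherever $s$ and $t$ have the same value.
\end{proof}

\subsection{Completeness}\label{ssec:compl}

This subsection proves the main theorem.

\begin{thm}\label{thm:main}
Let $F$ be any type and $A\in\LL_F$. If $A^\tau$ is valid, and in particular if $\vdash_\FO A^\tau$, then $\vdash_\DFO A$.
\end{thm}

We first build the algebra, then express its quantifiers as suprema, and finally read off a countermodel. A standard lemma lets us treat rules as algebraic laws.

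\begin{lem}\label{lem:erase}
Every sequent $A\vdash A$ is derivable. The translation rules can be applied in both directions and at any depth.
\end{lem}
\begin{proof}
We use induction on $A$. From the identity sequents of its immediate subformulas, \rn{Id} or a tonicity rule gives $A^\flat\vdash A$ if $A$ has a left translation rule, and $A\vdash A^\flat$ if it has a right one. For $A=(\star)B$, use \rn{mon} and one translation instead, which gives both sequents. A further translation yields $A\vdash A$. Cutting with $A^\flat\vdash A$ or $A\vdash A^\flat$ inverts the corresponding translation rule. The display property extends both directions to substructures.
\end{proof}

Hence we may erase the accents in any instance of a rule whose structural connectives all have operational counterparts. We do so from now on.

\paragraph{One algebra for all types.} Let $\bA_F$ be $\LL_F$ modulo interderivability, ordered by derivability, and let $|A|$ be the class of $A$. The connectives act on classes, by tonicity and \rn{mon}. By the lattice rules, $\bA_F$ is a bounded lattice. The first display postulate makes it a Heyting algebra. It is Boolean, because the second Grishin rule gives
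\[
1=a\to(0\vee a)\leq(a\to0)\vee a.
\]
Each $(\star)$ is a Boolean homomorphism, by \rn{dist}.

The maps $(x)$ are injective by the converse of \rn{mon}, and commute by \rn{cc}. Their composites therefore form a directed system of embeddings $\bA_F\to\bA_G$ for $F\subseteq G$. Let $\bB$ be its direct limit, and identify each $\bA_F$ with its image. Then $\bB$ is a Boolean algebra, and
\[
\bB=\bigcup_F\bA_F,\qquad |(x)A|=|A|.
\]
For $a\in\bB$, a variable $y$ and a substitution $\nu$, define
\[
\begin{array}{ll}
\exists_ya=\dia{y}a,&\text{computed in any $\bA_F\ni a$ with $y\in F$;}\\[2pt]
\nu\cdot a=(\nu|_F)a,&\text{computed in any $\bA_F\ni a$.}
\end{array}
\]
The rules \rn{cq} and \rn{sc}, respectively, say that these values do not change when a variable is added to $F$. Any two types have a common extension, so both operations are well defined. The map $a\mapsto\nu\cdot a$ is a Boolean endomorphism of $\bB$, and its restriction to $\bA_F$ depends only on $\nu|_F$. Moreover $|(\alpha)A|=\mu\cdot|A|$ for every $\mu$ extending $\alpha$.

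\begin{lem}\label{lem:laws}
The following hold in $\bB$.
\begin{enumerate}
\item[\textup{(a)}] $\nu\cdot|P|=|\nu P|$ and $\nu\cdot(\mu\cdot a)=(\nu\mu)\cdot a$.
\item[\textup{(b)}] If $b\in\bA_F$ and $y\notin F$, then $\exists_ya\leq b$ iff $a\leq b$.
\item[\textup{(c)}] If $a\in\bA_{F\cup\{y\}}$, $y\notin F$ and $z\notin F\cup\FV(\nu|_F)$, then $\nu\cdot\exists_ya=\exists_z(\nu^{z/y}\cdot a)$.
\item[\textup{(d)}] $|[y]A|=\neg\exists_y\neg|A|$.
\item[\textup{(e)}] $\iota\cdot a=a$.
\item[\textup{(f)}] $|t=t|=1$, and if $y\notin\FV(s)$ then $|s=t|\wedge(\iota^{s/y}\cdot a)\leq\iota^{t/y}\cdot a$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (a) restates \rn{at} and \rn{ss}, and (c) restates \rn{sq}. Item (b) is the display postulate for $\DIA{y}$, after enlarging $F$, still without $y$, so that $a\in\bA_{F\cup\{y\}}$.

(d) Let $[y]A$ have type $F$, and let $b\in\bA_F$. By the display postulate for $\BOX{y}$ and by (b),
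\[
b\leq|[y]A|\iff b\leq|A|\iff\neg|A|\leq\neg b\iff b\leq\neg\exists_y\neg|A|.
\]
Both sides of (d) lie in $\bA_F$, so they are equal.

(e) The elements fixed by $\iota$ form a Boolean subalgebra. By (a), it contains every $|P|$ and every $\mu\cdot a$. It is closed under $\exists_y$ by (c) with $z=y$, which is allowed since $\FV(\iota|_F)=F$. Hence it contains every $|A|$, by (d) and induction on $A$.

(f) The rule \rn{refl} turns $|t=t|\wedge1\leq|t=t|$ into $1\leq|t=t|$. The rule \rn{repl}, with $\alpha$ a restriction of $\iota$, says that for all $b\in\bB$,
\[
|s=t|\leq\iota^{s/y}\cdot b\quad\text{implies}\quad|s=t|\leq\iota^{t/y}\cdot b.
\]
As in \cite{FOPD}, we apply it to an implication. Put $a'=\iota^{s/y}\cdot a$ and $b=a'\to a$. Since $y\notin\FV(s)$, item (a) gives $\iota^{r/y}\cdot a'=a'$ for every term $r$. Thus $\iota^{s/y}\cdot b=1$, and so $|s=t|\leq a'\to(\iota^{t/y}\cdot a)$.
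\end{proof}

The next lemma is the supremum formula of \cite{RS}, in a version for simultaneous substitutions (cf.~\cite[Section 3]{Luo}).

\begin{lem}\label{lem:sup}
For all $\nu$, $y$ and $a$, the element $\nu\cdot\exists_ya$ is the supremum in $\bB$ of $\{\nu^{t/y}\cdot a\mid t\in\Trm\}$.
\end{lem}
\begin{proof}
Let $a\in\bA_{F\cup\{y\}}$ with $y\notin F$. Then $\exists_ya\in\bA_F$, so $a\leq\exists_ya$ by (b). Since $\nu^{t/y}$ and $\nu$ agree on $F$,
\[
\nu^{t/y}\cdot a\leq\nu^{t/y}\cdot\exists_ya=\nu\cdot\exists_ya.
\]
Now let $b\in\bA_G$ be any upper bound, and choose $z\notin G\cup F\cup\FV(\nu|_F)$. From $\nu^{z/y}\cdot a\leq b$ we obtain $\nu\cdot\exists_ya=\exists_z(\nu^{z/y}\cdot a)\leq b$, by (c) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may restrict the signature to the finitely many symbols occurring in $A$. This does not affect the validity of $A^\tau$, and a derivation remains one in the full signature. Suppose that $\TOP\vdash A$ is not derivable. Then $|A|\neq1$ in $\bA_F$, and hence in $\bB$. We construct a model refuting $A^\tau$.

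\emph{The ultrafilter.} Each set in Lemma \ref{lem:sup} is determined by $a$, $y$ and a finite part of $\nu$, so these sets can be listed as $S_0,S_1,\dots$. Put $b_0=\neg|A|$. If $b_n\wedge d\neq0$ for some $d\in S_n$, put $b_{n+1}=b_n\wedge d$ for one such $d$. Otherwise $\bigvee S_n\leq\neg b_n$, and we put $b_{n+1}=b_n$. The $b_n$ are nonzero and decreasing, so some ultrafilter $U$ contains them all. Then $|A|\notin U$, and $\bigvee S_n\in U$ exactly when $S_n$ meets $U$. That is,
\begin{equation}\label{eq:witness}
\nu\cdot\exists_ya\in U\quad\text{iff}\quad\nu^{t/y}\cdot a\in U\text{ for some term }t.
\end{equation}

\emph{The model.} Write $s\sim t$ if $|s=t|\in U$. This relation is reflexive by (f). If $s\sim t$, then replacing one occurrence of $s$ by $t$ in an atom $P$ preserves the property $|P|\in U$. To see this, let $Q$ be $P$ with a fresh variable $y$ at that occurrence, and apply (f) and (a) to $|Q|$. Taking for $P$ the atoms
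\[
s=s,\qquad r=s,\qquad f(\dots,s,\dots)=f(\dots,s,\dots),\qquad R(\dots,s,\dots),
\]
we find that $\sim$ is symmetric, is transitive, and respects the function symbols and the conditions $|R(t_1,\dots,t_n)|\in U$. Let $M$ be the quotient of the term algebra by $\sim$, with relations defined by these conditions. Each $\nu$ gives an assignment $\bar\nu\colon x\mapsto\nu x/{\sim}$, under which a term $t$ has the value $\nu t/{\sim}$.

\emph{Truth in the model.} We show by induction on the multi-type formula $B$ that, for all $\nu$,
\begin{equation}\label{eq:truth}
M,\bar\nu\models B^\tau\quad\text{iff}\quad\nu\cdot|B|\in U.
\end{equation}
\begin{itemize}
\item For atoms, use (a) and the definition of $M$.
\item For $\top,\bot,\wedge,\vee,\to$, use that $\nu$ acts as a Boolean homomorphism and that $U$ is an ultrafilter.
\item If $B=(x)C$, then $B^\tau=C^\tau$ and $|B|=|C|$.
\item If $B=(\alpha)C$, let $\mu$ extend $\alpha$. By \eqref{eq:subst}, the left side says $M,\overline{\nu\mu}\models C^\tau$. By (a), the right side says $(\nu\mu)\cdot|C|\in U$.
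\item If $B=\dia{y}C$, the left side says that $M,\overline{\nu^{t/y}}\models C^\tau$ for some term $t$. Apply the induction hypothesis and \eqref{eq:witness}.
\item If $B=[y]C$, then by (d) and \eqref{eq:witness} the right side says that $\nu^{t/y}\cdot|C|\in U$ for all $t$, and we conclude in the same way.
\end{itemize}
Finally, $\iota\cdot|A|=|A|\notin U$ by (e). So \eqref{eq:truth} gives $M,\bar\iota\not\models A^\tau$.
\end{proof}

\subsection{Conservativity}\label{ssec:cons}

If $\vdash_\DFO A$, then $A^\tau$ is valid by Proposition \ref{prop:sound}, and $\vdash_\FO A^\tau$ follows by G\"odel's completeness theorem. With Theorem \ref{thm:main}, this shows that for every formula $A$ of every type,
\[
\vdash_\DFO A\quad\text{iff}\quad\vdash_\FO A^\tau.
\]

\subsection{Cut elimination and subformula property}

In \cite{FOPD} these two properties are obtained from a metatheorem. We give Belnap's argument \cite{Belnap} directly, with the principal reductions of \cite{FOPD}.

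\begin{prop}
Every derivable sequent has a cut-free derivation. Every formula in such a derivation is a subformula of a formula in the end sequent.
\end{prop}
\begin{proof}
Call an occurrence of a formula in the conclusion of an inference \emph{principal} if it does not lie within the instance of a structure variable. (The constants $\hat P$ are not formulas.) In Definition \ref{def:calc}, a principal occurrence is always an entire side, introduced by \rn{Id}, translation or tonicity. Each structure variable of a rule occurs exactly once in its conclusion, and is restricted only by sort and type.

It suffices to turn cut-free derivations of $X\vdash A$ and $A\vdash Y$ into a cut-free derivation of $X\vdash Y$. We use induction on $A$.

\emph{Case 1: $A$ is principal in the last step of both derivations.} If $A$ is an atom, $\top$ or $\bot$, one sequent is an axiom, and the other was obtained by translation from $X\vdash Y$ itself. If $A=(\star)B$, the two premises are display-equivalent to $\DIA{\star}X\vdash B$ and $B\vdash\BOX{\star}Y$. The induction hypothesis and a display postulate give $\BUL{\star}\DIA{\star}X\vdash Y$, and \rn{adj} gives $X\vdash Y$. Otherwise, one step is a translation and the other is a tonicity rule. In the premise of the translation, display each immediate subformula of $A$ in turn. Apply the induction hypothesis with the matching premise of the tonicity rule, and undo the display. The result is $X\vdash Y$.

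\emph{Case 2: $A$ is principal in the last step deriving $X\vdash A$.} Trace the displayed $A$ upwards in the derivation of $A\vdash Y$, through the instances of structure variables, and replace each traced occurrence by $X$. Working down from the leaves, we derive all the modified sequents without cut. Indeed, applying the original rule to the modified premises gives the modified conclusion, unless a traced occurrence is principal. In that event it gives a sequent $A\vdash Y'$ with $A$ principal, and Case 1 supplies the required $X\vdash Y'$.

\emph{Case 3: the general case.} Treat the derivation of $X\vdash A$ in the same way, replacing the traced occurrences by $Y$ and using Case 2 in place of Case 1.

For the second statement, observe that in each rule other than \rn{Cut}, every formula in a premise is a subformula of a formula in the conclusion.
\end{proof}

\section{Conclusions}\label{sec:concl}

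\paragraph{Contributions.} We have proved the completeness theorem of \cite{FOPD} for the same calculus, over any signature, with equality, and for formulas of every type. The normalization of dummy variables \cite[Lemma 17]{FOPD} is replaced by the identification $|(x)A|=|A|$. The elimination of substitutions \cite[Lemmas 15 and 16]{FOPD} is replaced by one case of the induction for \eqref{eq:truth}. The quantifier axioms and generalization give way to Lemma \ref{lem:sup}. Since the proof starts from validity, it also gives semantic completeness without appeal to G\"odel's theorem.

\paragraph{Derivations and countermodels.} The two proofs carry different information. The one in \cite{FOPD} describes how to convert a Hilbert proof into a display derivation, which ours does not. Ours produces a countable countermodel for each underivable formula.

\end{document}
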